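\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\vac}{\mathbf 1}
\newcommand{\db}[1]{(\!(#1)\!)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A short proof of the classification of the irreducible weak modules
for the fixed point subalgebra $V_L^+$ of a lattice vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
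\maketitle

\begin{abstract}
For a non-degenerate even lattice $L$, let $V_L^+$ be the subalgebra of the
lattice vertex algebra $V_L$ fixed by the lift of $-1$. Tanabe classified the
irreducible weak $V_L^+$-modules in a three-part work that relies on computer
algebra. We give a short proof that uses no computer, no Zhu algebra and no
fusion rules. We show that every non-zero weak module contains a lowest weight
vector for the quadratic expressions in one Heisenberg field, and that on the
submodule generated by such a vector the odd vertex operators can be
reconstructed from the even ones. The same reconstruction gives the extension
groups for the Heisenberg orbifold $M(1)^+$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $L\neq0$ is a non-degenerate even lattice of finite rank $d$ and of
any signature. The isometry $-1$ lifts to an involution $\theta$ of the vertex
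algebra $V_L$, and $V_L^+$ is its fixed point subalgebra. A weak module is a
module on which no grading or finiteness condition is imposed. Our purpose is to
give a new proof of the following theorem of Tanabe \cite{T0,T1,T2}.

\begin{theorem}\label{thm:main}
Every non-zero weak $V_L^+$-module has a submodule isomorphic to one of the
following.
\begin{enumerate}
\item $V_{\lambda+L}^{\pm}$, where $\lambda+L\in L^\perp/L$ and $2\lambda\in L$.
\item $V_{\lambda+L}$, where $\lambda+L\in L^\perp/L$ and $2\lambda\notin L$.
\item $V_L^{T_\chi,\pm}$, where $T_\chi$ is an irreducible $\hat L/P$-module
whose central character $\chi$ satisfies $\chi(\kappa)=-1$.
\end{enumerate}
These modules are irreducible, and the only isomorphisms between them are
$V_{\lambda+L}\cong V_{-\lambda+L}$ in {\rm(2)}. In particular, they are all the
irreducible weak $V_L^+$-modules.
\end{theorem}

\noindent
Here $L^\perp$ is the dual lattice, $\hat L$ is the usual central extension of
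$L$ by $\langle\kappa\rangle\cong\Z/2$, and
$P=\{\theta(a)a^{-1}\mid a\in\hat L\}$. The $V_{\lambda+L}$ and $V_L^{T_\chi}$
are the standard untwisted and $\theta$-twisted $V_L$-modules, and $\pm$
indicates an eigenspace of $\theta$.

For positive definite $L$, the irreducible ordinary modules were found by Dong
and Nagatomo \cite{DN2} and by Abe and Dong \cite{AD}. For general $L$ they are
treated by Yamskulna \cite{Y}. If $L$ is not positive definite, the weights of
the modules in (1) and (2) are unbounded below. Hence neither Zhu's theory nor
Huang's extension theorem for lower-bounded modules \cite[Theorem 8.1]{H}
applies. The only earlier proof of Theorem \ref{thm:main} that we know is
Tanabe's. It restricts a weak module to the Heisenberg orbifold $M(1)^+$, finds
an irreducible $M(1)^+$-submodule, computes extension groups for $M(1)^+$, and
then assembles the module from intertwining operators. It depends on the Zhu
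algebra of $M(1)^+$ \cite{DN1,DN3}, on fusion rules, and on many relations
obtained by computer.

We use none of these. Our proof has two steps, and it reduces Theorem
\ref{thm:main} to the known representation theory of $V_L$ itself (Theorem
\ref{thm:known}). The two results of \cite{T2} just mentioned, on irreducible
$M(1)^+$-submodules and on extension groups, become consequences.

The first step is Proposition \ref{prop:lowest}. Fix $\alpha\in L$ of non-zero
norm and a unit vector $h\in\C\alpha$. We look for a vector killed by the
positive modes of all $h(-i)h(-j)\vac$. Starting from any vector, we apply the
vertex operators of the Fock space over $e^\alpha+\theta e^\alpha$ and take a
leading coefficient. This reduces the orders of the poles, provided that a
spanning property holds in four degrees of that Fock space. The property is an
open condition on $1/\langle\alpha,\alpha\rangle$, and we may replace $\alpha$ by
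a large multiple. So it is enough to check it at
$1/\langle\alpha,\alpha\rangle=0$, where it comes from a geometric series.

The second step is Proposition \ref{prop:lift}, which is not specific to
lattices. A product of an even number of odd fields makes sense on a weak
$V_L^+$-module as a formal series near the diagonal $z_1=\dots=z_n$. We must show
that it is the expansion of a Laurent series in the $z_i^{1/2}$. Consider four
odd fields, and put $\partial_i=z_i\,\partial/\partial z_i$. Any two of them
combine into even fields, whose modes are integral. Together with the first
step, this shows that each $\partial_i+\partial_j$ acts diagonalizably with
integer eigenvalues. The identity
\[
2\partial_1=(\partial_1+\partial_2)+(\partial_1+\partial_3)-(\partial_2+\partial_3)
\]
then shows that only powers of $z_1^{1/2}$ occur. Letting two of the fields
collide to the vacuum gives the same conclusion for the other two. The resulting
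correlation functions define the sum of an untwisted and a twisted $V_L$-module.

Several ideas come from earlier work. Descent by leading coefficients is the
strategy of \cite[Section 3]{T1}; what we add is the passage to large norm.
Lemma \ref{lem:quad} reflects the theorem of Dong and Griess \cite{DG} on
generators of $M(1)^+$, and our proof of it adapts a relation used in \cite{T0}.
The closest precedent for the second step is Riesen's work \cite{R} on
$C_2$-algebras of orbifolds. In a relative $C_2$-quotient, he obtains
differential equations by translating an invariant group of points, and he
supplies the missing equations by inserting pairs of fields that collide to the
vacuum. Lemmas \ref{lem:factor} and \ref{lem:laurent} use the same two devices,
with Euler operators acting in a module in place of translations. His theorems
concern non-negatively graded algebras and are not used here. The construction
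of a module from correlation functions goes back to Zhu \cite{Z}, and Lemmas
\ref{lem:equiv} and \ref{lem:simple} are in the spirit of \cite{DM}.

Section \ref{sec:prelim} fixes notation and collects the facts about $V_L$. The
two steps are carried out in Sections \ref{sec:lowest} and \ref{sec:lift}, and
combined in Section \ref{sec:proof}. Section \ref{sec:ext}, which is not needed
for Theorem \ref{thm:main}, derives the results on $M(1)^+$ and the complete
reducibility of weak $V_L^+$-modules.

\section{Preliminary}\label{sec:prelim}

Our references for vertex algebras are \cite{FLM,LL}. We write $Da=a_{-2}\vac$,
and $X\cdot u$ for the span of all $a_ru$ with $a\in X$. For a vector space $M$
and $z=(z_1,\dots,z_n)$, put
\[
M\db{z^{1/2}}=M[[z_1^{1/2},\dots,z_n^{1/2}]][z_1^{-1},\dots,z_n^{-1}].
\]
The \emph{diagonal expansion} of $f\in M\db{z^{1/2}}$ is
$f(w+y_1,\dots,w+y_n)\in M\db{w^{1/2}}[[y]]$. After the invertible substitution
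$y_i=w(e^{x_i}-1)$, a monomial $z^r$ becomes $w^{|r|}e^{r\cdot x}$, where
$|r|=\sum r_i$. Only finitely many monomials of $f$ have a given degree, and
distinct exponentials are linearly independent. Hence \emph{$f$ is determined by
its diagonal expansion}.

Let $V$ be a vertex algebra that is irreducible as a module over itself, with an
involution $\theta$. We call the elements of the eigenspaces $V^+$ and $V^-$
\emph{even} and \emph{odd}. We assume given an odd vector $h$ with
\begin{equation}\label{eq:h}
h_1h=\vac,\qquad h_jh=0\quad(j\ge2).
\end{equation}
Let $k(a,b)=k(b,a)$ be the least even integer $k\geq0$ such that $a_jb=0$ for all
$j\ge k$. Let $\cT$ be the free associative algebra on symbols $a_r$, linear in
$a$, where either $a\in V^+$ and $r\in\Z$, or $a\in V^-$ and $r\in\frac12\Z$. The
parity of the number of odd letters gives a grading $\cT=\cT^+\oplus\cT^-$.

\begin{definition}
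An \emph{equivariant module} is a graded $\cT$-module $N=N^+\oplus N^-$ on which
the series $Y_N(a,z)=\sum_ra_rz^{-r-1}$ map $N$ to $N\db{z^{1/2}}$ and satisfy
$Y_N(\vac,z)=\id$ and, for $k=k(a,b)$,
\begin{align}
(z_1-z_2)^k\,[Y_N(a,z_1),Y_N(b,z_2)]&=0,\label{eq:loc}\\
\big((z_1-z_2)^kY_N(a,z_1)Y_N(b,z_2)\big)\big|_{z_1=z_2+\zeta}
&=\zeta^k\,Y_N(Y(a,\zeta)b,z_2).\label{eq:ass}
\end{align}
Morphisms and submodules are those of graded $\cT$-modules.
\end{definition}

If the odd vectors have only modes in $\Z$, then \eqref{eq:loc} and
\eqref{eq:ass} are equivalent to the Jacobi identity. If they have only modes in
$\frac12+\Z$, these conditions are equivalent to the $\theta$-twisted Jacobi
identity (see \cite{Li} and \cite[Section 3]{DLeM}). So an untwisted or
$\theta$-twisted weak $V$-module with a compatible involution is an equivariant
module.

A \emph{list} is a finite sequence $A=(a^1,\dots,a^n)$ of even or odd vectors. It
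is \emph{even} if it has an even number of odd entries. Put
\[
\Pi_A(z)=\prod_{i<j}(z_i-z_j)^{k(a^i,a^j)},\qquad
Y_N(A;z)=\Pi_A(z)\,Y_N(a^1,z_1)\cdots Y_N(a^n,z_n).
\]
By \eqref{eq:loc}, $Y_N(A;z)$ is symmetric in the pairs $(a^i,z_i)$, so it maps
$N$ to $N\db{z^{1/2}}$. The series $v_A(y)=Y_V(A;y)\vac$ lies in $V[[y]]$ and
satisfies $Dv_A=\sum_i\partial v_A/\partial y_i$. In an equivariant module, or in
any weak module, we have
\begin{equation}\label{eq:multi}
Y_N(A;w+y)=Y_N(v_A(y),w).
\end{equation}
This follows by induction on $n$. Merge the last $n-1$ operators into one. For
each coefficient in $y_2,\dots,y_n$, multiply by a power of $z_1-w$, apply
\eqref{eq:ass}, and cancel the resulting power of $y_1$.

\begin{lemma}\label{lem:equiv}
Let $N$ and $N'$ be equivariant modules.
\begin{enumerate}
\item Each $u\in N$ is a linear combination of the vectors $h_rh_su$.
\item $N=N_0\oplus N_{1/2}$, where the submodule $N_0$ is a weak $V$-module and
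the submodule $N_{1/2}$ is a weak $\theta$-twisted $V$-module.
\item Every $V^+$-submodule of $N^+$ is stable under $\cT^+$, and $X\mapsto X^+$
is a bijection from the submodules of $N$ to the $V^+$-submodules of $N^+$.
\item Every $V^+$-homomorphism $\phi:N^+\to N'^+$ extends uniquely to a morphism
$N\to N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $a=b=h$ and $\zeta=0$ in \eqref{eq:ass}.

(2) For an even list $A$, the right side of \eqref{eq:multi} has only integral
powers of $w$. Hence $a^1_{r_1}\cdots a^n_{r_n}=0$ on $N$ unless $\sum r_i\in\Z$.
For $\epsilon\in\{0,\frac12\}$, let $N_\epsilon$ be the common kernel of the
$a_r$ with $a$ odd and $r\notin\epsilon+\Z$. It contains $a_rN$ and $b_na_rN$
whenever $a$ is odd, $b$ is even and $r\in\epsilon+\Z$. By (1),
$N=N_0\oplus N_{1/2}$ and $N_\epsilon=\sum_{r\in\epsilon+\Z}h_rN$. So
$N_\epsilon$ is a submodule.

(3) Let $Z\subset N^+$ be a $V^+$-submodule, $u\in Z$, and $A$ an even list. By
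\eqref{eq:multi}, the diagonal expansion of $Y_N(A;z)u$ vanishes modulo $Z$.
Hence so does $Y_N(A;z)u$. Dividing by $\Pi_A$ gives $\cT^+Z=Z$. Thus
$(\cT Z)^+=Z$, while $X=\cT X^+$ for each submodule $X$ by (1).

(4) By \eqref{eq:multi}, $\phi(Y_N(A;z)u)$ and $Y_{N'}(A;z)\phi(u)$ have the same
diagonal expansion for even $A$. So $\phi$ commutes with $\cT^+$. Since
$N^-=\cT^-N^+$, the only possible extension is
$\sum t_iu_i\mapsto\sum t_i\phi(u_i)$ for $t_i\in\cT^-$ and $u_i\in N^+$. It is
well defined: if $\sum t_iu_i=0$, then every $h_s$ kills $\sum t_i\phi(u_i)$,
which is therefore zero by (1).
\end{proof}

\begin{lemma}\label{lem:simple}
If $0\ne b\in V^\pm$, then $V^+\cdot b=V^\pm$. If $u$ is a non-zero vector of a
weak $V^+$-module and $0\ne b\in V^+$, then $Y(b,z)u\neq0$. The same holds for a
weak $\theta$-twisted $V$-module and $0\neq b\in V$.
\end{lemma}

\begin{proof}
The space $V\cdot b$ is a submodule of $V$ \cite[Proposition 4.5.6]{LL}, so it
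equals $V$. Comparing parities gives the first claim. If $Y(b,z)u=0$, then
$Y(a_jb,z)u=0$ for all $a$ and $j$ by \eqref{eq:ass}. Hence $Y(\vac,z)u=0$.
\end{proof}

Now let $\fh=\C\otimes_\Z L$. We write $M(1)$ for the Heisenberg vertex operator
algebra of $\fh$, $M(1,\mu)$ for its Fock module generated by $e^\mu$, and
$M(1)(\theta)$ for its twisted Fock module. Then
\[
V_{\lambda+L}=\bigoplus_{\mu\in\lambda+L}M(1,\mu),\qquad
V_L^{T_\chi}=M(1)(\theta)\otimes T_\chi .
\]
We identify $\beta\in\fh$ with $\beta(-1)\vac$, and write $L(0)$ for the weight
operator. Both $M(1)$ and $V_L$ satisfy the assumptions on $V$, with $h$ any unit
vector of $\fh$. Twisting by $\theta$ turns $V_{\lambda+L}$ into
$V_{-\lambda+L}$, and $V_L^{T_\chi}$ carries a compatible involution \cite{FLM}.

We need the Stone--von Neumann theorem in the following form
\cite[Lemma 9.13]{K}. Suppose that each vector of an untwisted or twisted
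Heisenberg module of level one is killed by all sufficiently long products of
positive modes. Then the module is the tensor product of the Fock space with its
\emph{vacuum space}, the common kernel of the positive modes. We also need the
following description of the modules for $V_L$.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item {\rm(\cite[Theorem 3.1]{D1}, \cite[Theorem 3.16]{DLM})} The $V_{\lambda+L}$
for $\lambda+L\in L^\perp/L$ are irreducible and pairwise inequivalent, and every
weak $V_L$-module is a direct sum of copies of them.
\item {\rm(\cite{D2}; see also \cite{BK})} The $V_L^{T_\chi}$ are irreducible and
pairwise inequivalent. Every $\theta$-twisted $V_L$-module on which $L(0)$ is
diagonalizable, with spectrum bounded below, is a direct sum of copies of them.
\end{enumerate}
\end{theorem}

The grading assumptions made on twisted modules vary in the literature, so we
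check that (2) covers all weak twisted modules.

\begin{lemma}\label{lem:twisted}
Every weak $\theta$-twisted $V_L$-module $N$ is a direct sum of copies of the
$V_L^{T_\chi}$.
\end{lemma}

\begin{proof}
The vectors killed by all sufficiently long products of positive Heisenberg
modes form a submodule $N'$, by the commutator formula. If $N'=N$, then
$N\cong M(1)(\theta)\otimes\Omega$ and Theorem \ref{thm:known}(2) applies. Any
preimage of a vacuum vector of $N/N'$ lies in $N'$. So it suffices to find a
non-zero vacuum vector in an arbitrary non-zero weak twisted module.

Let $v\ne0$ be killed by $\fh(n)$ for all $n>m$, where $0<m\in\frac12+\Z$. For
$\gamma\in L$, let $v'$ be the lowest coefficient of
$\varphi(z)=Y(e^\gamma,z)v\neq0$. Since
$[\beta(n),Y(e^\gamma,z)]=\langle\beta,\gamma\rangle z^nY(e^\gamma,z)$, every
positive mode that kills $v$ also kills $v'$. From $De^\gamma=\gamma(-1)e^\gamma$
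and \eqref{eq:ass} we get
\[
z\varphi'(z)+(m+1)\langle\gamma,\gamma\rangle\varphi(z)
=\sum_{n\le m}z^{-n}\gamma(n)\varphi(z).
\]
The lowest term on the right gives $\gamma(m)v'=0$. Letting $\gamma$ run through
a basis of $L$, we obtain a non-zero vector killed by $\fh(n)$ for all $n>m-1$.
Now descend on $m$.
\end{proof}

\section{Lowest weight vectors in a weak $V_L^+$-module}\label{sec:lowest}

In this section we carry out the first step. Choose $\alpha\in L$ with
$p=\langle\alpha,\alpha\rangle\neq0$, and a unit vector $h\in\C\alpha$. Let
$U\subset M(1)^+$ be the subalgebra spanned by the even monomials in the $h(-n)$,
and put
\[
q(i,j)=h(-i)h(-j)\vac\quad(i,j\geq1),\qquad
\omega=\tfrac12q(1,1),\qquad S=q(2,2).
\]
Let $\cF_k$ be the part of weight $p/2+k$ of
$\cF=\C[h(-1),h(-2),\dots]e^\alpha$, and put $W_k=(1+\theta)\cF_k\subset V_L^+$.
The map $1+\theta$ is injective on $\cF$ and commutes with the action of $U$. On
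$U$ and on the $W_k$ we have $\omega_0=D$.

\begin{lemma}\label{lem:span}
After replacing $\alpha$ by a suitable positive multiple, we have
\[
W_k=\omega_0W_{k-1}+\sum_{r\le-2}\omega_rW_{k+r-1}+S_{-3}W_{k-6}
\qquad(5\le k\le8).
\]
\end{lemma}

\begin{proof}
Put $c=\langle h,\alpha\rangle$, so that $c^2=p$. Identify $\cF$ with
$\C[\xi_1,\xi_2,\dots]$, where $\deg\xi_n=n$, by
\[
h(-n)=c\,\xi_n,\qquad h(0)=c,\qquad
h(n)=c^{-1}n\,\partial/\partial\xi_n\qquad(n>0).
\]
In the monomial basis, the matrix entries of $p^{-1}\omega_r$ and $p^{-1}S_r$ are
polynomials in $p^{-1}$. At $p^{-1}=0$ these operators become multiplication by
the coefficients of $z^{-r-1}$ in $\frac12\eta(z)^2$ and $\eta'(z)^2$, where
$\eta(z)=z^{-1}+\sum_{n\geq1}\xi_nz^{n-1}$.

Write $\eta^2=z^{-2}(1+\sum_{j\geq1}\tau_jz^j)$. Since $\tau_j-2\xi_j$ is a
polynomial in $\xi_1,\dots,\xi_{j-1}$, the $\tau_j$ freely generate $\C[\xi]$. At
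$p^{-1}=0$, the operators $\omega_0$ and $\omega_r$ $(r\le-2)$ correspond to the
$\tau_j$ with $j\ne2$. Modulo these,
\[
\eta^2=z^{-2}+\tau_2,\qquad
(\eta')^2=\frac{z^{-4}}{1+\tau_2z^2},
\]
so $S_{-3}$ corresponds to $-\tau_2^3$. The quotient $\C[\tau_2]/(\tau_2^3)$
vanishes in degrees at least $5$.

Thus the four linear maps whose surjectivity is claimed are surjective at
$p^{-1}=0$. Each has a maximal minor that is a non-zero polynomial in $p^{-1}$,
so they are surjective for all but finitely many $p$. Replacing $\alpha$ by
$m\alpha$ replaces $p$ by $m^2p$.
\end{proof}

We fix such an $\alpha$ from now on. For homogeneous $b\in V_L^+$, put
$b[n]=b_{n+\wt b-1}$ if $n\in\Z$, and $b[n]=0$ for other real $n$. Then, for
$m,n\in\Z$,
\begin{equation}\label{eq:comm}
(Db)[n]=-(n+\wt b)\,b[n],\qquad
\big[a[m],b[n]\big]=\sum_{i\ge0}\binom{m+\wt a-1}{i}(a_ib)[m+n].
\end{equation}
If $m\in\Z$ and $a[n']u=0$ for all $n'>m$, the Borcherds identity reduces to
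\begin{equation}\label{eq:bor}
\sum_{i\ge0}\binom{m+\wt a}{i}(a_{r+i}b)[n]\,u
=\sum_{i\ge0}(-1)^i\binom ri\,a[m+1+r-i]\;b[n-m-1-r+i]\,u .
\end{equation}
We say that $u$ has \emph{slope at most $s$} if $a[n]u=0$ whenever
$a\in\{\omega,S\}$ and $n>s\wt a$.

\begin{lemma}\label{lem:slope}
Every non-zero weak $V_L^+$-module contains a non-zero vector of slope at most
$0$.
\end{lemma}

\begin{proof}
Take the least $s\in\frac14\Z_{\ge0}$ such that some $u\neq0$ has slope at most
$s$, and suppose that $s>0$. Let $t$ be the largest value of $n-sk$ such that
$0\le k\le8$ and $b[n]u\ne0$ for some $b\in W_k$. It exists by Lemma
\ref{lem:simple}, since the $W_k$ are finite dimensional. Define
\[
\ell(b)=b[t+sk]\,u\qquad(b\in W_k,\ k\le8).
\]
Then $\ell\neq0$, and $b[n]u=0$ for $n>t+sk$. Let $a\in\{\omega,S\}$ and
$b\in W_k$. We claim that, whenever the argument of $\ell$ lies in some $W_{k'}$
with $k'\le8$,
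\begin{equation}\label{eq:ell}
\ell(\omega_0b)=0,\qquad \ell(a_rb)=0\quad(r\le-2),\qquad
\ell(a_{-1}b)=a[s\wt a]\,\ell(b).
\end{equation}
The first equality follows from \eqref{eq:comm}, as $s>0$. For the others, use
\eqref{eq:bor} with $m=\lfloor s\wt a\rfloor$ and $n=t+sk'$, where
$k'=k+\wt a-r-1$. On the left, $a_{r+i}b\in W_{k'-i}$, so only the term
$\ell(a_rb)$ with $i=0$ survives. On the right, the index of $b$ is
\[
t+sk+(s\wt a-m)+(s+1)(-r-1)+i .
\]
This exceeds $t+sk$ unless $r=-1$, $i=0$ and $m=s\wt a$. The claim follows.

By \eqref{eq:ell} and Lemma \ref{lem:span}, $\ell$ vanishes on $W_5,\dots,W_8$.
Choose $k\le4$ maximal with $\ell(W_k)\neq0$, and $b\in W_k$ with
$u'=\ell(b)\ne0$. For $a\in\{\omega,S\}$ we have $k<k+\wt a\le8$, so
\[
a[s\wt a]\,u'=\ell(a_{-1}b)=0.
\]
For an integer $n>s\wt a$, \eqref{eq:comm} writes $a[n]u'$ as a combination of the
vectors $(a_ib)[n+t+sk]u$ with $i\ge0$. These vanish, because
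$a_ib\in W_{k+\wt a-1-i}$. Hence $a[n]u'=0$ for all $n\ge s\wt a$. As
$\wt a\in\{2,4\}$, the vector $u'$ has slope at most $s-\frac14$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:quad}
If a vector $u$ of a weak $U$-module has slope at most $0$, then $q(i,j)[n]u=0$
for all $i,j,n\geq1$.
\end{lemma}

\begin{proof}
Let $Z$ be the span of the homogeneous $b\in U$ such that $b[n]u=0$ for all
$n>0$. It contains $\omega$ and $S$, and is stable under $\omega_1$ and
$\omega_0=D$. By \eqref{eq:bor} with $a=\omega$ and $m=0$, it is then stable under
$\omega_{-1}$ and $\omega_{-2}$.

We show that $q(i,j)\in Z$ by induction on $i+j$. From
$Dq(i,j)=i\,q(i+1,j)+j\,q(i,j+1)$ and the induction hypothesis,
\begin{equation}\label{eq:qcong}
q(i,j)\equiv(-1)^{j-1}\binom{i+j-2}{j-1}\,q(i+j-1,1)\pmod Z .
\end{equation}
The cases $i+j\le4$ follow from $q(1,1)=2\omega$, $q(2,1)=D\omega$ and
$q(2,2)=S$. For $k\geq1$, the relations
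$[\omega_r,h(-n)]=n\,h(r-1-n)$, $\omega_{-2}\vac=q(2,1)$ and
$\omega_{-1}\vac=\frac12q(1,1)$ give
\[
\omega_{-2}\,q(k,1)-2\omega_{-1}\,q(k,2)=k\,q(k+3,1)-2k\,q(k+2,2)-3\,q(k,4).
\]
The left side lies in $Z$ by induction. By \eqref{eq:qcong}, the right side is
congruent to
\[
\Big(k+2k(k+2)+3\tbinom{k+2}{3}\Big)\,q(k+3,1).
\]
The coefficient is positive, which settles the case $i+j=k+4$.
\end{proof}

Each $h_ih_j\vac$ is a multiple of $\vac$ or equals $q(-i,-j)$. So Lemmas
\ref{lem:slope} and \ref{lem:quad} give the following.

\begin{proposition}\label{prop:lowest}
Every non-zero weak $V_L^+$-module contains a vector $u\ne0$ such that
$(h_ih_j\vac)_mu=0$ whenever $i+j+m\ge0$.
\end{proposition}

\section{Lifting weak $V^+$-modules to equivariant modules}\label{sec:lift}

In this section we carry out the second step. The data $V$, $\theta$ and $h$ are
as in Section \ref{sec:prelim}, and $M$ is a weak $V^+$-module.

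\begin{definition}
A vector $u\in M$ is \emph{bounded for} an even list $A=(a^1,\dots,a^n)$ if
\[
(a^1_{j_1}\cdots a^n_{j_n}\vac)_m\,u=0
\]
whenever $j_1+\dots+j_n+m$ is sufficiently large. It is \emph{bounded} if it is
bounded for $(h,h)$.
\end{definition}

For an even list $A$ the series $v_A$ has coefficients in $V^+$, so we may define
\[
F_A(w)=Y_M(v_A(y),w)\big|_{y_i=w(e^{x_i}-1)}=\sum_{l\in\Z}F_{A,l}\,w^l,
\qquad F_{A,l}\in(\operatorname{End}M)[[x_1,\dots,x_n]].
\]
We abbreviate $z_i=we^{x_i}$ and $\partial_i=\partial/\partial x_i$. For a sublist
$B$, we put $\partial_B=\sum_{i\in B}\partial_i$. From
$Dv_A=\sum_i\partial v_A/\partial y_i$ we obtain
\begin{equation}\label{eq:euler}
\partial_AF_{A,l}=l\,F_{A,l}.
\end{equation}
By definition, $u$ is bounded for $A$ if and only if the powers of $w$ in
\[
Y_M\big(Y(a^1,wy_1)\cdots Y(a^n,wy_n)\vac,\,w\big)u
\]
are bounded below. Since $\Pi_A$ is homogeneous, this holds if and only if
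$F_{A,l}u=0$ for $l\ll0$. In particular, the order of the entries of $A$ does not
matter.

\begin{lemma}\label{lem:factor}
Let $A$ be the disjoint union of even lists $B$ and $C$. Suppose that
$F_{B,l}u=0$ for $l<-K_B$ and $F_{C,l}u=0$ for $l<-K_C$. Then $u$ is bounded for
$A$, and each $F_{A,l}u$ is a finite sum of eigenvectors of $\partial_B$ whose
eigenvalues are integers at least $-K_B$.
\end{lemma}

\begin{proof}
Let $Q=\Pi_A/(\Pi_B\Pi_C)$, a polynomial in the differences of the variables. By
\eqref{eq:multi} for the module $V$,
\[
Q(\zeta+y_B,y_C)\,Y(v_B(y_B),\zeta)\,v_C(y_C)=v_A(\zeta+y_B,y_C),
\]
and this contains no negative powers of $\zeta$. Put
\[
G=Q(w_1+y_B,w_2+y_C)\,Y_M(v_B(y_B),w_1)\,Y_M(v_C(y_C),w_2)\,u,
\]
and let $G'$ be the same expression with the two operators interchanged. Multiply
the Jacobi identity for $v_B$ and $v_C$ by $Q(\zeta+y_B,y_C)$. Coefficientwise in
$y$, this gives
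\[
\zeta^{-1}\delta\Big(\frac{w_1-w_2}{\zeta}\Big)G
-\zeta^{-1}\delta\Big(\frac{w_2-w_1}{-\zeta}\Big)G'
=w_1^{-1}\delta\Big(\frac{w_2+\zeta}{w_1}\Big)Y_M\big(v_A(\zeta+y_B,y_C),w_2\big)u .
\]
The residue in $\zeta$ shows that $G=G'$. The left side therefore equals
$w_1^{-1}\delta((w_2+\zeta)/w_1)\,G$. Taking the residue in $w_1$ and putting
$\zeta=0$, we find that
\[
G|_{w_1=w_2=w}=Y_M(v_A(y),w)u.
\]

Now substitute $y_i=w_1(e^{x_i}-1)$ for $i\in B$ and $y_i=w_2(e^{x_i}-1)$ for
$i\in C$, and write $G=\sum_{m,n\in\Z}G_{m,n}(x)w_1^mw_2^n$. In $G$ the operator
$F_C(w_2)$ acts first, so $G_{m,n}=0$ for $n<-K_C$. In $G'$ the operator
$F_B(w_1)$ acts first, so $G_{m,n}=0$ for $m<-K_B$. The factor $Q$ is a polynomial
in the $w_1e^{x_i}$ $(i\in B)$ and the $w_2e^{x_i}$ $(i\in C)$, so
\eqref{eq:euler} gives $\partial_BG_{m,n}=m\,G_{m,n}$. Since
\[
F_{A,l}u=\sum_{m+n=l}G_{m,n},
\]
both assertions follow.
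\end{proof}

\begin{lemma}\label{lem:all}
A bounded vector $u$ is bounded for every even list.
\end{lemma}

\begin{proof}
For even $v$ we have $F_{(v)}(w)=Y_M(v,we^{x})$, so $u$ is bounded for $(v)$.
Suppose that $u$ is bounded for a pair $(a,b)$ of odd vectors. By Lemma
\ref{lem:factor} it is bounded for $(v,a,b)$ and $(a,v,b)$. The vector
$(v_na)_jb_{j'}\vac$ is a combination of the vectors $v_ia_{i'}b_{j'}\vac$ and
$a_{i'}v_ib_{j'}\vac$ with $i+i'=n+j$. So $u$ is bounded for $(v_na,b)$.

Since $V^-=V^+\cdot h$, we can change the two entries of $(h,h)$ in turn. Thus $u$
is bounded for every pair of odd vectors. Every even list is a union of such
pairs and of single even vectors, so Lemma \ref{lem:factor} completes the proof.
\end{proof}

\begin{lemma}\label{lem:laurent}
Let $u$ be bounded and let $A$ be an even list. Then $Y_M(v_A(y),w)u$ is the
diagonal expansion of a series $f_A(u)\in M\db{z^{1/2}}$. The exponents of $z_i$
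in $f_A(u)$ are integers if $a^i$ is even. In all cases they have a lower bound
that depends only on $a^i$ and $u$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be $A$ followed by two copies of $h$, with variables $x',x''$ and
derivatives $\partial',\partial''$. Consider the commuting operators
\[
\partial_i\quad(a^i\text{ even}),\qquad
\partial_i+\partial',\ \ \partial_i+\partial''\quad(a^i\text{ odd}),\qquad
\partial'+\partial''.
\]
Each is $\partial_B$ for an even sublist $B$ of $\tilde A$. By Lemmas
\ref{lem:factor} and \ref{lem:all}, $F_{\tilde A,l}u$ is a finite sum of joint
eigenvectors of these operators, with integer eigenvalues. The eigenvalues of the
operators involving $\partial_i$ are at least $-K_i$, where $K_i$ depends only on
$a^i$ and $u$.

Take one of these joint eigenvectors, and let $m$ be its eigenvalue for
$\partial'+\partial''$. For odd $a^i$,
\[
2\partial_i=(\partial_i+\partial')+(\partial_i+\partial'')-(\partial'+\partial'').
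\]
So it is an eigenvector of every $\partial_i$, with an eigenvalue $r_i$ such that
\begin{equation}\label{eq:exponents}
r_i\in\Z,\ \ r_i\ge-K_i\quad(a^i\text{ even}),\qquad
2r_i\in\Z,\ \ 2r_i+m\ge-2K_i\quad(a^i\text{ odd}).
\end{equation}
Also $|r|+m=l$ by \eqref{eq:euler}. Its restriction to $x'=x''=x_0$ is therefore
$e^{r\cdot x+mx_0}$ times a vector of $M$.

On the other hand, \eqref{eq:h} gives $k(h,h)=2$ and $v_{(h,h)}(y_0,y_0)=\vac$.
Hence the restriction of $F_{\tilde A}(w)$ to $x'=x''=x_0$ is
$\prod_i(z_i-z_0)^{2k(a^i,h)}F_A(w)$, where $z_0=we^{x_0}$. We conclude that
\[
\prod_i(z_i-z_0)^{2k(a^i,h)}\,F_A(w)u=\sum_{r,m}c_{r,m}\,z^rz_0^m
\qquad(c_{r,m}\in M),
\]
where $(r,m)$ satisfies \eqref{eq:exponents} and there are finitely many terms of
each total degree. In each degree, both sides are finite sums of eigenvectors of
$\partial/\partial x_0$. Comparing the components of eigenvalue $0$ gives
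\[
F_A(w)u=\prod_iz_i^{-2k(a^i,h)}\sum_rc_{r,0}\,z^r .
\]
In this sum $r_i\ge-K_i$ for all $i$, by \eqref{eq:exponents} with $m=0$.
\end{proof}

\begin{proposition}\label{prop:lift}
If $M$ is generated by bounded vectors, then $M\cong N^+$ for an equivariant
module $N$.
\end{proposition}

\begin{proof}
Let $M^b$ be the subspace of bounded vectors. For $u\in M^b$ and an even list $A$,
put $\Psi_A(u)=\Pi_A^{-1}f_A(u)$, in the localization of $M\db{z^{1/2}}$ at the
differences $z_i-z_j$. Its diagonal expansion is $Y_M(\Pi_A^{-1}v_A,w)u$.

The vacuum correlation function $\Pi_A^{-1}v_A$ of $V$ is multilinear, is
symmetric in the pairs $(a^i,y_i)$, is unchanged by inserting $\vac$, and
satisfies associativity. Diagonal expansion is injective, and it commutes with
differentiating, permuting and identifying variables. So $\Psi_A(u)$ has the same
properties. Associativity here means that, for $k=k(a,b)$ and $m\geq0$,
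\begin{equation}\label{eq:psi}
\frac1{m!}\Big(\frac{\partial}{\partial z_1}\Big)^m
\Big((z_1-z_2)^k\,\Psi_{(a,b,\dots)}(u)\Big)\Big|_{z_1=z_2}
=\Psi_{(a_{k-1-m}b,\dots)}(u).
\end{equation}

Define a linear map $\pi:\cT\otimes M^b\to M$ as follows. It is zero on
$\cT^-\otimes M^b$. For an even list $A$, the vector
$\pi(a^1_{r_1}\cdots a^n_{r_n}\otimes u)$ is the coefficient of
$\prod_iz_i^{-r_i-1}$ in the expansion of $\Psi_A(u)$ in $|z_1|>\dots>|z_n|$. Put
\[
J=\{g\in\cT\otimes M^b\mid\pi(\cT g)=0\},\qquad N=(\cT\otimes M^b)/J .
\]
Then $N$ is a graded $\cT$-module, and $\pi$ descends to $N$. To prove an identity
between operators on $N$, it suffices to place it between two arbitrary words and
apply $\pi$.

We first check lower truncation. In the expansion of $\Psi_A(u)$, a denominator
involving $z_i$ with $i<j$ contributes only non-negative powers of
$z_j,\dots,z_n$. By Lemma \ref{lem:laurent}, the total degree in $z_j,\dots,z_n$
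thus has a lower bound depending only on $a^j,\dots,a^n$ and $u$, and not on the
entries to their left. Hence
$a^j_{r}a^{j+1}_{r_{j+1}}\cdots a^n_{r_n}\otimes u\in J$ for $r\gg0$.

Next, $(z_j-z_{j+1})^{k(a^j,a^{j+1})}\Psi_A(u)$ has no denominator $z_j-z_{j+1}$.
The expansion of the remaining denominators does not depend on the relative order
of $z_j$ and $z_{j+1}$. It commutes with differentiating in $z_j$ and with putting
$z_j=z_{j+1}$. So the symmetry of $\Psi$ gives \eqref{eq:loc}, and \eqref{eq:psi}
gives \eqref{eq:ass}. Insertion of $\vac$ gives $Y_N(\vac,z)=\id$. Thus $N$ is an
equivariant module.

It remains to identify $N^+$. If all entries of $A$ are even, then
$f_A(u)=Y_M(A;z)u$ by \eqref{eq:multi}. So $\pi(t\otimes u)=tu$ for every word $t$
in even letters. By Lemma \ref{lem:equiv}(3), the images of these elements
$t\otimes u$ span $N^+$. Hence $\pi:N^+\to M$ is a surjective
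$V^+$-homomorphism. Its kernel is stable under $\cT^+$, again by Lemma
\ref{lem:equiv}(3), and $\pi(N^-)=0$. So the kernel is zero by the definition of
$J$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now take $V=V_L$, with $h$ as in Section \ref{sec:lowest}.

\begin{lemma}\label{lem:list}
The modules listed in Theorem \ref{thm:main} are irreducible, with only the
stated isomorphisms between them. For every equivariant module $N$, the weak
$V_L^+$-module $N^+$ is a direct sum of listed modules.
\end{lemma}

\begin{proof}
Let $X$ be $V_{\lambda+L}$ with $2\lambda\in L$, or $V_L^{T_\chi}$. Then $X$ has a
compatible involution, which is unique up to sign by Schur's lemma (the dimension
of $X$ is countable). The two signs give two non-isomorphic simple equivariant
modules, with even parts $X^+$ and $X^-$. If $2\lambda\notin L$, then
$V_{\lambda+L}\oplus V_{-\lambda+L}$ is a simple equivariant module, and its even
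part is isomorphic to either summand. By Theorem \ref{thm:known}, these simple
equivariant modules are pairwise non-isomorphic, apart from the exchange of
$\lambda$ and $-\lambda$. The first assertion now follows from Lemma
\ref{lem:equiv}(3),(4).

By Lemma \ref{lem:equiv}(2), Theorem \ref{thm:known} and Lemma \ref{lem:twisted},
$N$ is a sum of irreducible untwisted or twisted $V_L$-modules $X$. Let $\theta$
act by $\pm1$ on $N^\pm$. Then $X+\theta X$ is a quotient of the equivariant
module $X\oplus(X\circ\theta)$, whose involution exchanges the summands. The
latter is one of the simple modules above, or the direct sum of two of them. So
$N$ is a direct sum of such simple modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A non-zero weak $V_L^+$-module contains a non-zero bounded vector, by Proposition
\ref{prop:lowest}. The submodule that it generates has the form $N^+$, by
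Proposition \ref{prop:lift}. Now apply Lemma \ref{lem:list}.
\end{proof}

\section{Extension groups for $M(1)^+$ and further consequences}\label{sec:ext}

Applied to $V=M(1)$, Proposition \ref{prop:lift} gives the classification of
\cite{DN1,DN3}, together with the vanishing of extension groups proved in
\cite[Proposition 4.9]{T2}. For $d=1$, see also \cite[Section 5]{A}.

\begin{proposition}\label{prop:ext}
The irreducible ordinary $M(1)^+$-modules are $M(1)^\pm$, $M(1)(\theta)^\pm$ and
$M(1,\lambda)\cong M(1,-\lambda)$ for $0\ne\lambda\in\fh$. For two such modules
$M$ and $M'$, the group $\Ext^1(M,M')$ of extensions as weak modules has dimension
$d$ if $\{M,M'\}=\{M(1)^+,M(1)^-\}$ or if $M\cong M'\cong M(1,\lambda)$. Otherwise
it is zero.
\end{proposition}

\begin{proof}
Let $\Omega$ be a module for $\Sym(\fh)\rtimes\langle\theta\rangle$, and $\Omega'$
a module for $\langle\theta\rangle$. Then
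\begin{equation}\label{eq:fock}
\big(M(1)\otimes\Omega\big)\oplus\big(M(1)(\theta)\otimes\Omega'\big)
\end{equation}
is an equivariant module, where the zero modes act through $\Omega$. Its
submodules and morphisms are those of the pair $(\Omega,\Omega')$. By Lemma
\ref{lem:equiv}, the same is true of its even part.

Let $E$ be a weak $M(1)^+$-module on which $L(0)$ is locally finite, with the real
parts of its eigenvalues bounded below. This includes the irreducible ordinary
modules and all extensions of one of them by another. Every vector of $E$ is
bounded, so $E=N^+$ for an equivariant module $N$. Since $N^-=\sum_rh_rN^+$, the
operator $L(0)$ is locally finite on $N$. The Heisenberg relations show that no
non-zero vector of $N^-$ is killed by all of $h_{\pm1}$ and $h_{\pm1/2}$. So the
eigenvalues on $N^-$ are bounded below as well. By the Stone--von Neumann theorem,
$N$ has the form \eqref{eq:fock}.

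It remains to compute with pairs $(\Omega,\Omega')$. The simple $\Omega$ are the
two characters on which $\fh$ acts as zero, and the modules
$\C_\lambda\oplus\C_{-\lambda}$ for $\lambda\ne0$. They give $M(1)^\pm$ and
$M(1,\lambda)$. The two simple $\Omega'$ give $M(1)(\theta)^\pm$ and admit no
non-split extensions. Finally, extension groups over
$\Sym(\fh)\rtimes\langle\theta\rangle$ are the $\theta$-invariants of those over
$\Sym(\fh)$. The group $\Ext^1_{\Sym(\fh)}(\C_\lambda,\C_\mu)$ is $\fh^*$ if
$\lambda=\mu$ and zero otherwise, and $\theta=-1$ on $\fh^*$. This gives the
stated dimensions.
\end{proof}

Each module in Theorem \ref{thm:main} contains a copy of $M(1)(\theta)^\pm$ or of
some $M(1,\mu)$ with $\mu\neq0$. So we recover \cite[Corollary 4.12]{T2}.

\begin{corollary}
Every non-zero weak $V_L^+$-module contains an irreducible $M(1)^+$-submodule.
\end{corollary}

We also recover the main theorem of \cite{T3}.

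\begin{corollary}
Every weak $V_L^+$-module $M$ is completely reducible.
\end{corollary}

\begin{proof}
We use the notation of Section \ref{sec:lowest}. The submodule $M'$ generated by
the bounded vectors is a direct sum of listed modules, by Proposition
\ref{prop:lift} and Lemma \ref{lem:list}. Suppose that $M'\ne M$. Then $M/M'$
contains a listed module, and by Lemma \ref{lem:slope} this contains a vector
$\bar u\neq0$ of slope at most $0$. The operator $\omega_1$ is diagonalizable on
the listed modules and preserves the slope condition. So we may take $\bar u$ to
be an eigenvector of $\omega_1$, and lift it to a generalized eigenvector
$u\in M$.

The finitely many non-zero vectors $\omega[n]u$ and $S[n]u$ with $n>0$ lie in
$M'$. They generate a $U$-submodule $X$ on which the real parts of the eigenvalues
of $\omega_1$ are bounded below. Lemma \ref{lem:quad}, applied to $M/X$, gives
$q(i,j)[n]u\in X$ for $n>0$. As $q(i,j)[n]$ lowers the eigenvalue of $\omega_1$ by
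$n$, these vectors vanish for all large $n$, uniformly in $i$ and $j$. Hence $u$
is bounded, which contradicts $\bar u\neq0$.
\end{proof}

\section*{Notation}
\addcontentsline{toc}{section}{Notation}

\begin{tabular}{lp{12cm}}
$h$ & an odd vector satisfying \eqref{eq:h}; for $V_L$, a unit vector in $\C\alpha$.\\
$\cT=\cT^+\oplus\cT^-$ & the free algebra on the modes of $V$.\\
$\Pi_A$, $v_A$ & the locality factor and the regularized vacuum product of a list $A$.\\
$q(i,j)$, $\omega$, $S$ & $h(-i)h(-j)\vac$, $\frac12q(1,1)$ and $q(2,2)$.\\
$W_k$ & the level $k$ part of the Fock space over $e^\alpha+\theta e^\alpha$.\\
$b[n]$ & the mode of $b$ that lowers weights by $n$.\\
$F_A$, $f_A$ & the series $Y_M(v_A,w)$, and the Laurent series of Lemma \ref{lem:laurent}.\\
$\partial_B$ & the sum of the Euler operators attached to a sublist $B$.
\end{tabular}

\end{document}
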